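# Stochastic Weighted Caching with Per-Request Predictions: The Competitive Ratio Is Between 1.34 and 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted caching when pages are requested by independent Poisson processes and each request reveals the time of the next request to the same page. Chawla and Christou showed that the best competitive ratio lies between 1.001 and 15.75. We give an efficient deterministic 4-competitive policy and prove a lower bound of $1/(1-e^{-1-1/e})>1.34$. When requested pages need not be admitted to the cache, we reduce the ratio from 42 to 3.23.

## 1. Introduction

### Model

We use the model of Chawla and Christou [CC]. There are $n$ pages and a cache of size $k$, with $1\le k<n$. Page $p$ has fetching cost $w_p\ge0$ and is requested by a Poisson process of known rate $\mu_p>0$. The processes are independent. With *perfect per-request predictions*, the policy always knows the next request time of every page. As in [CC], this includes time 0, and the initial cache may be chosen freely.

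A page outside the cache is a *hole*, and there must always be at least $r=n-k$ holes. A request to a hole $p$ is a *miss* and costs $w_p$. Unless stated otherwise, admission is *mandatory*: the requested page must enter the cache. Under *optional* admission it may stay outside. As usual, a policy can be made *lazy* at no extra cost, so that its cache is full and changes only to serve a miss.

The cost rate of a policy is
$$\operatorname{rate}(\mathrm{ALG})=\limsup_{T\to\infty}\mathbb E[\operatorname{cost}_{\mathrm{ALG}}(T)]/T .$$
The policy is $c$-competitive if $\operatorname{rate}(\mathrm{ALG})\le c\operatorname{rate}(\mathrm{OPT})$, where OPT is the offline optimum.

We put $q_p=\mu_pw_p$ and number the pages so that $q_1\le\dots\le q_n$. A *gap* of $p$ is an open interval between consecutive requests to $p$.

### Previous results

Per-request predictions were introduced by Lykouris and Vassilvitskii [LV]. For weighted caching on adversarial inputs, the ratio is $\Omega(\log k)$ even with perfect predictions [JPS]; see also [BCKPV]. Without predictions it is $\Omega(\log k)$ even for uniformly random requests [F+].

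For the model above, [CC] gave a deterministic 15.75-competitive policy, a lower bound of 1.001, and a 42-competitive policy for optional admission. To our knowledge these were the best bounds known.

### New results

All three theorems assume perfect per-request predictions.

**Theorem 1.** Every instance has an efficient deterministic 4-competitive online policy.

**Theorem 2.** Under optional admission, every instance has an efficient deterministic 3.23-competitive online policy.

**Theorem 3.** For every $\rho<1/(1-e^{-1-1/e})=1.3416\ldots$ there is an instance with $n=k+1$ on which no online policy, even a randomized one, is $\rho$-competitive.

Here "efficient" means polynomially many arithmetic operations and evaluations of the exponential function. Our policies use each prediction in at most one threshold comparison. We do not treat erroneous predictions, and the exact ratio remains open.

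### Ideas and credit

From [CC] we take the division into groups with one hole each, threshold tests on "anchor" pages with a "buffer" page as fallback, and the pooling of the cheapest pages. The improvement comes from three further ingredients.

1. **A sharper analysis of groups.** We give a simple sufficient condition for a group to supply a hole at a given cost rate. We control sets that violate it by a weighted version of Landau's inequality for tournament scores [La].
2. **Relays.** We handle mandatory admission by letting $m+1$ groups share $m$ holes.
3. **A time-changed lower bound on OPT.** We use the standard dual of the interval-covering formulation of caching (see [BBN], and [KLNP] for random requests). We move dual mass onto the request times of cheap pages, when those pages cannot be holes. Without this shift, our bound is the Lagrangian form of the ex-ante bound of [CC].

Theorem 3 simulates a stochastic variant of Meyerson's parking permit problem [M].

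## 2. Groups and relays

Fix a *price* $t>0$ and write
$$\alpha_p=q_p/t,\qquad \kappa(p,j)=\frac{\mu_p}{\mu_p+\mu_j}.$$
A set $A$ of pages is *good* at price $t$ if it contains a page $\beta$ with
$$\alpha_\beta-1\le\sum_{j\in A\setminus\{\beta\}}\frac{\kappa(\beta,j)}{e^{\alpha_j}-1},\tag{1}$$
where division by zero gives $+\infty$. We fix one such $\beta$ as the *buffer* and call the other pages *anchors*. A set that is not good is *bad*. The empty set is bad, and every page in a bad set has $\alpha_p>1$.

The *greedy procedure* scans the pages in increasing order and adds each to a current set. As soon as this set is good, it is output as a *group* and a new set is started. The output has three properties:

- Every page with $q_p\le t$ forms a singleton group.
- Every other group has at least two pages, all with $q_p>t$, and becomes bad when its last page is removed.
- The leftover set is bad.

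### Operating the groups

A group is *active* if exactly one of its pages is a hole, and *idle* if none is. When an idle group is *called*, it tests its anchors in a fixed order. Anchor $j$ passes if its next request is at least $w_j/t$ time units away. The first anchor to pass is evicted and testing stops. If none passes, the buffer is evicted.

An anchor that fails would keep failing until its next request. We call it *stale* until then and skip it. Thus each anchor is tested at most once between consecutive requests.

A *relay* consists of $m+1$ groups, where $m\ge1$. At time 0 we call $m$ of them. When a hole is requested, it is admitted, its group becomes idle, and the previously idle group is called. A relay therefore maintains $m$ holes under mandatory admission.

Under optional admission a group can also *run alone*. It is called at time 0 and again at each of its misses. Choosing the page just requested then means not admitting it.

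Pages outside the groups in use stay in the cache.

**Lemma 4.** Consider a group in a relay or running alone. Its expected cost by time $T$ is at most $t$ times its expected active time in $[0,T]$, plus $O(1)$. For a singleton $\{p\}$, the factor $t$ can be replaced by $q_p$.

*Proof.* Let $\mathcal F^p_u$ be generated by the requests to $p$ up to time $u$ and all requests, past and future, to the other pages.

The policy does not use an anchor's next request time until it tests that anchor. So the successive test times of anchor $j$ are stopping times for $(\mathcal F^j_u)$. By the strong Markov property, the time from a test to the next request to $j$ is $\mathrm{Exp}(\mu_j)$. In particular, each test passes with probability $e^{-\alpha_j}$. The buffer is never tested, so the whole execution is adapted to $(\mathcal F^\beta_u)$.

Define the *excess* of an eviction of $p$ as $w_p-tR$, where $R$ is the time until the next request to $p$. We show that the group's evictions in $[0,T]$ have expected total excess at most 0. This suffices, because at most one of these holes extends past $T$, and it does so by $O(1)$ in expectation.

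Let $H$ be the expected total length of the buffer holes that start in $[0,T]$. Each has conditional mean length $1/\mu_\beta$, so their expected total excess is
$$tH(\alpha_\beta-1).\tag{2}$$
Let $Y_j$ be the expected number of tests of anchor $j$ in $[0,T]$. By memorylessness, the evictions of $j$ have expected total excess
$$-tY_je^{-\alpha_j}/\mu_j.\tag{3}$$

Every buffer hole starts while $j$ is stale. For each failed test of $j$ in $[0,T]$, take the interval from the test to the next request to $j$, and extend it to the following request to $\beta$. These intervals cover all buffer holes that start in $[0,T]$.

Given failure, the first part of such an interval has mean at most $1/\mu_j$. It ends at a stopping time for $(\mathcal F^\beta_u)$, so the extension has mean $1/\mu_\beta$. Since buffer holes are disjoint,
$$H\le Y_j(1-e^{-\alpha_j})\Big(\frac1{\mu_j}+\frac1{\mu_\beta}\Big).$$
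Thus (3) is at most $-tH\kappa(\beta,j)/(e^{\alpha_j}-1)$. Summing over $j$, adding (2) and applying (1) proves the first claim.

A singleton $\{p\}$ is good at price $q_p$ if $q_p>0$, and costs nothing otherwise. This proves the second claim. ∎

### Combining relays

Call a price $t$ *ample* if the greedy procedure produces at least $r+1$ groups. Call it *robust* if it is ample and the procedure still produces at least $r+1$ groups after any one page with $q_p>t$ is deleted.

Let $G$ be a prefix of the page order with $|G|\le r$, and put $h=r-|G|$. If $G\ne\emptyset$, define
$$g=\sum_{p\in G}\mu_p,\qquad d_p=\frac{\mu_p}g,\qquad \bar q=\sum_{p\in G}d_pq_p,\qquad
v=\bar q+\min_{p\notin G}\frac{(q_p-\bar q)\,g}{g+\mu_p}.\tag{4}$$
If $G=\emptyset$, put $g=\bar q=v=0$.

**Lemma 5.** Suppose $q_p\le t$ for all $p\in G$, and that one of the following holds:

1. $t$ is robust;
2. $h=0$, and $t$ is ample or $t\ge v$.

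Then there is a policy, consisting of at most two relays, with rate at most
$$\sum_{p\in G}q_p+ht+\min\{v,t\}-\bar q.\tag{5}$$

*Proof.* Write $Q=\sum_{p\in G}q_p$. For a singleton group $\{p\}$ in a relay, let $i_p$ be the expected fraction of $[0,T]$ during which it is idle.

Once some singleton page of the relay has been requested, $\{p\}$ can be idle only if $p$ is the most recently requested such page. So for any set $Z\ni p$ of singleton pages of the relay,
$$i_p\le \mu_p\Big/\sum_{j\in Z}\mu_j+o(1).\tag{6}$$
The idle fractions of all groups in a relay sum to 1. Below we omit $o(1)$ terms.

*Suppose $G=\emptyset$ or $v>t$.* Then $t$ is ample. Use one relay made of the singletons of $G$ and $h+1$ other groups. By Lemma 4 its rate is at most
$$Q+ht+\sum_{p\in G}(t-q_p)i_p.$$
The last sum is 0 if $G=\emptyset$. Otherwise it is at most $t-\bar q$ by (6).

*Suppose $G\neq\emptyset$ and $v\le t$.* Let $b$ attain the minimum in (4).

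If $h=0$ or $q_b\le t$, use one relay made of the pages of $G\cup\{b\}$ as singletons and $h$ other groups. Let $i'$ be the total idle fraction of those $h$ groups. We have $ti'\ge q_bi'$, since $i'=0$ when $h=0$. So the rate is at most
$$\sum_{p\in G}q_p(1-i_p)+q_b(1-i_b)+t(h-i')
\le Q+ht+\sum_{p\in G}(q_b-q_p)i_p .$$
By (6) with $Z=G\cup\{b\}$, the last sum is at most $v-\bar q$.

If $h\ge1$ and $q_b>t$, use two relays. The first consists of the pages of $G\cup\{b\}$ as singletons. By the calculation just made, its rate is at most $Q+v-\bar q$. Robustness provides $h+1$ groups disjoint from $G\cup\{b\}$. They form the second relay, whose rate is at most $ht$. ∎

## 3. A lower bound on the offline optimum

For $y\ge0$, let $U$ be a random variable with density $ye^{-yu}$ on $[0,1]$ and an atom of mass $e^{-y}$ at $1/2$. Let $U'$ be an independent copy, and put
$$M_y(z)=\mathbb E\,e^{z(U-U')}=\mathbb E\cosh\big(z(U-U')\big).$$

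**Lemma 6.** Let $\lambda>0$ and $x_p=q_p/\lambda$. Let $G,g,d_p$ be as above. Let $\sigma\ge0$ satisfy $\sigma\le w_p/\lambda$ for all $p\notin G$, and put $y=g\sigma$. Then
$$\frac{\operatorname{rate}(\mathrm{OPT})}{\lambda}\ge r-\sum_{p\in G}e^{-x_p}\big(1-d_p(1-e^{-y})\big)-\sum_{p\notin G}e^{-x_p}M_y(\mu_p\sigma).$$
For $\sigma=0$ the bound also holds under optional admission.

*Proof.* Extend the request processes to stationary Poisson processes on $\mathbb R$. Let $\chi(u)$ be the time of the first request to $G$ in $[u,u+\sigma]$. If there is none, let $\chi(u)=u+\sigma/2$.

The map $\chi$ fixes every request time of $G$. It is also nondecreasing. To see this, let $u<u'$.

- If $\chi(u)$ is a request to $G$, then either $\chi(u)<u'\le\chi(u')$ or $\chi(u')=\chi(u)$.
- Otherwise, $\chi(u')$ is either $u'+\sigma/2$ or a request later than $u+\sigma$.

Fix an offline solution on $[0,T]$. Call a gap *used* if its page is a hole at some time of $[0,T]$ in that gap. The total weight of the used gaps is at most $\operatorname{cost}(T)+\sum_pw_p$.

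Under mandatory admission, every time in $[0,T]$ lies in at least $r$ used gaps. This includes request times, because after a request is served there are $r$ holes other than the requested page. Under optional admission the statement holds except at request times, which is enough when $\sigma=0$.

Put $\tau_p=w_p/\lambda$. For a gap $I$ of $p$, the set $J=\chi^{-1}(I)$ is an interval. Hence the points $u\in J$ with $u-\tau_p\notin J$ have measure at most $\tau_p$. At every other $u\in J$, the event
$$E_p(u)=\{p\text{ has no request in }[\chi(u-\tau_p),\chi(u)]\}$$
holds. Integrating the number of used gaps containing $\chi(u)$ over $u\in[0,T-\sigma]$ gives
$$r(T-\sigma)\le\frac{\operatorname{cost}(T)+\sum_pw_p}{\lambda}+\sum_p\int_0^T\mathbf 1_{E_p(u)}\,du.$$
By stationarity, $\operatorname{rate}(\mathrm{OPT})/\lambda\ge r-\sum_p\Pr[E_p(0)]$.

Let $p\in G$. A request to $p$ in $[-\tau_p,0)$ is fixed by $\chi$, so it lies in $[\chi(-\tau_p),\chi(0)]$. Thus $E_p(0)$ requires that $p$ has no request in $[-\tau_p,0)$, and also that $\chi(0)$ is not a request to $p$. These two events are independent, with probabilities $e^{-x_p}$ and $1-d_p(1-e^{-y})$.

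Let $p\notin G$. Its requests are independent of $\chi$. Since $\sigma\le\tau_p$, the displacements $\chi(0)$ and $\chi(-\tau_p)+\tau_p$ are independent, and each is distributed as $\sigma U$. Therefore
$$\Pr[E_p(0)]=\mathbb E\,e^{-\mu_p(\tau_p+\sigma(U-U'))}=e^{-x_p}M_y(\mu_p\sigma).\qquad∎$$

We bound $M_y$ using the function
$$S(z)=\int_{-1}^1(1-|s|)e^{zs}\,ds=\Big(\frac{\sinh(z/2)}{z/2}\Big)^2,$$
which is at least 1 and increases with $|z|$.

**Lemma 7.** For $0\le y\le2$, we have $\displaystyle M_y(z)\le1+\frac{2y}{2+y}\big(S(z)-1\big)$.

*Proof.* Split $\mathbb E[\cosh(z(U-U'))-1]$ according to how many of $U,U'$ come from the atom. If both do, the contribution is 0.

If neither does, $U-U'$ has density $ye^{-y}\sinh(y(1-|s|))$ on $[-1,1]$, of total mass $(1-e^{-y})^2$. The ratio of this density to $1-|s|$ decreases in $|s|$, while $\cosh(zs)-1$ increases in $|s|$. By Chebyshev's integral inequality, the contribution is at most $(1-e^{-y})^2(S(z)-1)$.

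If exactly one does, symmetrize the density of the other about $1/2$. The symmetrized density is at most $y(1+e^{-y})/2$, and $\int_0^1\cosh(z(u-\frac12))\,du=\sqrt{S(z)}$. So the contribution is at most
$$ye^{-y}(1+e^{-y})\big(\sqrt{S(z)}-1\big)\le\tfrac12ye^{-y}(1+e^{-y})\big(S(z)-1\big).$$

Put $a=y/2\le1$ and $b=\tanh a\in[a/2,a]$. The two coefficients of $S(z)-1$ sum to $(4b^2+2a(1-b))/(1+b)^2$. Finally,
$$\frac{2a}{1+a}-\frac{4b^2+2a(1-b)}{(1+b)^2}=\frac{2(a-b)(2b+ab-a)}{(1+a)(1+b)^2}\ge0.\qquad∎$$

## 4. Bad sets and groups contribute little

We now bound how much a bad set or a group can subtract in Lemma 6.

**Lemma 8.** If $B$ is bad and $a>0$, then
$$\sum_{p\in B}e^{-(a+1)(\alpha_p-1)}\le\frac1a\max\Big\{e,\ (e-1)e^{a/(2(e-1))}\Big\}.$$
In particular, the sum is at most $e/a$ for $a\le3/2$, and at most $3.08/a$ for $a\le2$.

*Proof.* Put $\omega_p=1/(e^{\alpha_p}-1)$, which lies in $(0,1/(e-1))$. Let $s_p=\sum_{j\in B}\kappa(p,j)\omega_j$, including the term $j=p$. Since (1) fails for every choice of buffer,
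$$s_p<\alpha_p-1+\omega_p/2.\tag{7}$$

For this proof, number $B$ so that $s_1\le s_2\le\cdots$. Let $\Omega_i=\omega_1+\dots+\omega_i$ and $m_i=(\Omega_{i-1}+\Omega_i)/2$. Because $\kappa(p,j)+\kappa(j,p)=1$, every $i$ satisfies
$$\sum_{p\le i}\omega_ps_p\ge\sum_{p,j\le i}\omega_p\omega_j\kappa(p,j)=\frac{\Omega_i^2}2=\sum_{p\le i}\omega_pm_p.$$
The sequence $e^{-as_p}$ is positive and nonincreasing, so summation by parts gives $\sum_p\omega_p(s_p-m_p)e^{-as_p}\ge0$.

Now apply the tangent inequality $e^{-am}\ge e^{-as}(1+a(s-m))$, followed by the midpoint inequality for convex functions:
$$\sum_p\omega_pe^{-as_p}\le\sum_p\omega_pe^{-am_p}\le\int_0^\infty e^{-au}\,du=\frac1a.$$

By (7) and the identity $e^{-\alpha_p}=\omega_p/(1+\omega_p)$,
$$e^{-(a+1)(\alpha_p-1)}\le\frac{e^{1+a\omega_p/2}}{1+\omega_p}\;\omega_pe^{-as_p}.$$
The fraction is log-convex in $\omega_p$, so it is at most the larger of its values at $0$ and $1/(e-1)$. Summing over $p$ finishes the proof. ∎

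Define
$$f(x)=e^{-x},\qquad
\Psi_\eta(x)=e^{-x}S\big(\tfrac23(x-\eta)\big)=\int_{-1}^1(1-|s|)\,e^{-x+2s(x-\eta)/3}\,ds .$$
The integral shows that $\Psi_\eta(x)$ is decreasing in $x$ and convex in $\eta$. Also $f\le\Psi_\eta$.

**Lemma 9.** Take the price $3\lambda$ and put $x_p=q_p/\lambda=3\alpha_p$. The following are upper bounds on the sums over each kind of set.

| Set | $\sum f(x_p)$ | $\sum\Psi_0(x_p)$ | $\sum\Psi_3(x_p)$ |
|---|---|---|---|
| A bad set | 0.077 | 0.242 | 0.109 |
| A bad set and at most one more page with $x_p>3$ | 0.127 | 0.311 | 0.159 |
| A greedy group with all $x_p\ge9/4$ | 0.116 | 0.363 | 0.163 |

*Proof.* We have
$$e^3\Psi_\eta(3\alpha)=\int_{-1}^1e^{2s(1-\eta/3)}(1-|s|)\,e^{-(3-2s)(\alpha-1)}\,ds.$$
Let $B$ be bad. Apply Lemma 8 with $a=2-2s$ when $s\ge0$. When $s<0$, use $\alpha_p>1$ and apply it with $a=2$. This gives
$$(1-|s|)\sum_{p\in B}e^{-(3-2s)(\alpha_p-1)}\le
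\begin{cases}1.54(1+s),&-1\le s<0,\\ 1.54,&0\le s<1/4,\\ 1.36,&1/4\le s<1.\end{cases}$$
Hence $e^3\sum_B f\le1.54$, and integration gives
$$e^3\sum_B\Psi_0\le\frac{1.54(1+e^{-2})}4+0.77(e^{1/2}-1)+0.68(e^2-e^{1/2})<4.85,$$
$$e^3\sum_B\Psi_3\le0.77+0.385+1.02=2.175.$$
So the three sums are at most $e^{-3}(1.54,\,4.85,\,2.175)$. Since $e^{-3}<0.0498$, the first row follows.

A page with $x_p>3$ contributes at most $e^{-3}(1,\,S(2),\,1)$, and $S(2)<1.39$. Adding this to the preceding vector gives the second row.

For the third row, consider the size of the group.

- A singleton contributes at most $e^{-9/4}(1,\,1.39,\,1.39)$.
- A group of two pages has both $x_p>3$, so it contributes at most $2e^{-3}(1,\,1.39,\,1)$.
- In a larger group, the pages other than the last form a bad set of size at least two. The last page contributes at most half as much as this set. The total is at most $\frac32e^{-3}(1.54,\,4.85,\,2.175)$.

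Each of these vectors is bounded by the third row. ∎

## 5. Proof of Theorem 1

If $q_{r+1}=0$, a relay of the first $r+1$ pages costs nothing. So assume $q_{r+1}>0$.

### 5.1 Choosing the policy

Suppose a property of prices fails at one positive price and holds at a larger one. Bisection then finds prices $t'<t\le1.001\,t'$ in this range such that the property fails at $t'$ and holds at $t$. This does not require the property to be monotone.

Let $t_0$ be the smallest positive $q_p$ divided by $n+2$. At any price up to $t_0$, every set of positive-weight pages is bad, so the only groups are the zero-weight singletons. Every price of at least $q_{r+1}$ is ample.

Put $\Lambda=4q_r/9$. Call a price *sufficient* if it is ample, or is at least the value $v$ that (4) assigns to $G=\{1,\dots,r\}$. We choose $\lambda$, $t$ and $G$ in one of three ways.

**Case A: $q_r>0$ and $3\Lambda$ is robust.** Bisect between $t_0$ and $3\Lambda$ to find $3\lambda<t\le3.003\lambda$ such that $t$ is robust and $3\lambda$ is not. Let $G=\{p:q_p<9\lambda/4\}$. Since $\lambda<\Lambda$, page $r$ is not in $G$, so $h\ge1$.

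**Case B: $q_r>0$ and $3\Lambda$ is sufficient but not robust.** Let $\lambda=\Lambda$, $t=3\lambda$ and $G=\{1,\dots,r\}$.

**Case C: $q_r=0$, or $3\Lambda$ is not sufficient.** Let $G=\{1,\dots,r\}$. Start from the insufficient price $3\Lambda$ if $q_r>0$, and from the insufficient price $\min\{t_0,v/2\}>0$ if $q_r=0$. Bisect between this price and $q_{r+1}$. This gives $\lambda\ge\Lambda$ and $3\lambda<t\le3.003\lambda$ such that $t$ is sufficient and $3\lambda$ is not.

In each case, ALG is the policy of Lemma 5 for $(G,t)$. It is deterministic. Each bisection step needs at most $n+1$ runs of the greedy procedure, so it is also efficient.

Put $x_p=q_p/\lambda$. In all cases $x_p\le9/4$ for $p\in G$, so these pages are singleton groups at price $3\lambda$. The property that fails at price $3\lambda$ gives the following structure for the other pages.

- **Case A.** They consist of at most $h$ greedy groups with all $x_p\ge9/4$, one bad set, and at most one more page with $x_p>3$.
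- **Case B.** They consist of one bad set and at most one more page with $x_p>3$. Also $\max_{p\in G}x_p=9/4$.
- **Case C.** They form one bad set. Also $v>3\lambda$.

### 5.2 Reduction to one inequality

Define
$$\bar x=\bar q/\lambda,\qquad \eta=\min\{3,v/\lambda\},\qquad \nu=\eta-\bar x\ge0,\qquad\theta=\eta/3\in[0,1].$$
By (5),
$$\frac{\operatorname{rate}(\mathrm{ALG})}\lambda\le\sum_{p\in G}x_p+3h+\nu+0.003(h+1).\tag{8}$$

Take $\sigma=2\nu/(3g)$, or $\sigma=0$ if $G$ is empty. If $G$ is nonempty and $p\notin G$, then (4) gives $x_p-\bar x\ge\nu(1+\mu_p/g)$. So in either case
$$\mu_p\sigma\le\tfrac23(x_p-\eta)\le x_p\qquad(p\notin G).$$
Thus Lemma 6 applies, with $y=2\nu/3\le2\theta$. By Lemma 7,
$$e^{-x_p}M_y(\mu_p\sigma)\le F(x_p),\qquad\text{where }F=\frac{(1-\theta)f+2\theta\,\Psi_\eta}{1+\theta}.$$
Convexity in $\eta$ gives
$$\Psi_\eta\le(1-\theta)\Psi_0+\theta\Psi_3.\tag{9}$$

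Let $\varphi(x)=1-e^{-x}-x/4$, and set
$$\Pi=\sum_{p\notin G}F(x_p),\qquad
\Gamma=\sum_{p\in G}\varphi(x_p)+(1-e^{-2\nu/3})\sum_{p\in G}d_pe^{-x_p}-\frac\nu4.$$
Subtracting a quarter of (8) from the bound of Lemma 6 yields
$$\frac{\operatorname{rate}(\mathrm{OPT})-\frac14\operatorname{rate}(\mathrm{ALG})}{\lambda}\ge\frac h4+\Gamma-\Pi-0.001(h+1).$$
It therefore suffices to prove
$$\Pi\le\Gamma+0.249\,h-0.001.\tag{10}$$

### 5.3 The contribution of the cheap pages

**Lemma 10.** Let $\gamma(z)=1-e^{-2z/3}-z/4$.

1. We always have $\Gamma\ge\gamma(\eta)$.
2. If $\max_{p\in G}x_p=9/4$, then $\Gamma\ge0.332(1-\theta)+0.162\,\theta$.

*Proof.* If $G$ is empty, then $\Gamma=\eta=0$ and there is nothing to prove. Otherwise let $X=\max_{p\in G}x_p\le9/4$ and $\delta=\bar x/X$, with $\delta=1$ if $X=0$. Rearranging the definition gives
$$\Gamma=\sum_{p\in G}(1-d_p)\varphi(x_p)+1-\frac\eta4-e^{-2\nu/3}\sum_{p\in G}d_pe^{-x_p}.$$

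The function $\varphi$ is concave, with $\varphi(0)=0$ and $\varphi(9/4)>0.332$. Since $\sum_{p\in G}(1-d_p)x_p\ge X-\bar x$, the first sum is at least $(1-\delta)\varphi(X)$. By convexity of $e^{-x}$, the last sum is at most $1-\delta+\delta e^{-X}$. Hence
$$\Gamma\ge(1-\delta)\varphi(X)+1-\frac\eta4-e^{-2\nu/3}\big(1-\delta+\delta e^{-X}\big).\tag{11}$$

*Part 1.* On $[0,\infty)$ we have $\gamma\le\varphi$, and $\max\gamma=\frac58-\frac38\ln\frac83<0.26$. Concavity therefore gives
$$\varphi(X)\ge\min\{\varphi(\bar x),\varphi(9/4)\}\ge\gamma(\bar x).$$
It follows that
$$1-\delta+\delta e^{-X}=1-\frac{\bar x}4-\delta\varphi(X)\le e^{-2\bar x/3}+(1-\delta)\varphi(X).$$
Substituting this in (11) and using $\varphi(X)\ge0$ gives $\Gamma\ge\gamma(\eta)$.

*Part 2.* Fix the $x_p$ and $d_p$, and view $\Gamma$ as a function of $\nu\in[0,3-\bar x]$. This function is concave. At $\nu=0$ it is at least $\varphi(9/4)>0.332$.

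At $\nu=3-\bar x$ we have $e^{-2\nu/3}=e^{-2+3\delta/2}$. This is at most $0.136+0.471\delta$ by convexity, and $e^{-2\nu/3}e^{-X}\le e^{-11/4}<0.064$. So at this endpoint (11) gives
$$\Gamma\ge0.25+(1-\delta)(0.196-0.471\delta)-0.064\delta
=0.446-0.731\delta+0.471\delta^2>0.162.$$
The claim follows from concavity and $\nu/(3-\bar x)\le(\nu+\bar x)/3=\theta$. ∎

### 5.4 Verifying (10)

**Case C.** Here $h=0$ and $\theta=1$, so $F=\Psi_3$. Lemma 9 gives $\Pi\le0.109$. Lemma 10 gives $\Gamma\ge\frac14-e^{-2}>0.114$. So (10) holds.

**Case B.** Here $h=0$. Since $F\le\Psi_\eta$, inequality (9) and Lemma 9 give
$$\Pi\le0.311(1-\theta)+0.159\,\theta.$$
By part 2 of Lemma 10, $\Gamma-\Pi\ge0.003$. So (10) holds.

**Case A.** By (9), $F\le c_1f+c_2\Psi_0+c_3\Psi_3$, where
$$c_1=\frac{1-\theta}{1+\theta},\qquad c_2=\frac{2\theta(1-\theta)}{1+\theta}\le0.4,\qquad c_3=\frac{2\theta^2}{1+\theta},$$
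and $c_1+c_2+c_3=1$. By Lemma 9, each group contributes at most $0.163+0.2c_2\le0.243$ to $\Pi$. One group, the bad set and the extra page together contribute at most
$$0.243c_1+0.674c_2+0.322c_3=0.243+\frac{\theta(0.862-0.704\theta)}{1+\theta}.$$
Since $h\ge1$, we conclude that
$$\Pi\le0.243\,h+\frac{\theta(0.862-0.704\theta)}{1+\theta}.$$

For $\theta\in[0,1]$, the cubic Taylor polynomial of $e^{2\theta}$ gives
$$(3-2\theta)e^{2\theta}\ge3+4\theta+2\theta^2-\tfrac83\theta^4\ge3+3\theta.$$
This is equivalent to $1-e^{-2\theta}\ge5\theta/(3(1+\theta))$. By part 1 of Lemma 10,
$$\Gamma\ge1-e^{-2\theta}-\frac{3\theta}4\ge\frac{\theta\,(\frac{11}{12}-\frac34\theta)}{1+\theta}\ge\frac{\theta(0.862-0.704\theta)}{1+\theta}.$$
Thus $\Pi\le\Gamma+0.243h$, which implies (10) because $h\ge1$.

This proves Theorem 1. ∎

## 6. Proof of Theorem 2

If $q_r=0$, keep the first $r$ pages outside the cache at no cost. Otherwise, bisect between $t_0$ and $q_r$. This gives prices $t'<t\le1.001t'$ such that the greedy procedure produces at least $r$ groups at $t$ and fewer than $r$ at $t'$.

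Let $G=\{p:q_p\le t'\}$, $Q=\sum_{p\in G}q_p$ and $h=r-|G|\ge1$. Choose $r$ groups at price $t$, including the singletons of $G$, and let each run alone. By Lemma 4 the rate is at most $Q+ht$.

Put $\lambda=2t'/5$ and $x_p=q_p/\lambda$. At price $t'$, the pages outside $G$ form at most $h-1$ groups and one bad set. By Lemma 8 with $a=3/2$, a bad set has $\sum e^{-x_p}\le\frac23e^{-3/2}$. As in Lemma 9, each of the groups has
$$\sum e^{-x_p}\le\max\{2e^{-5/2},\,e^{-3/2}\}=e^{-3/2}.$$
Lemma 6 with $\sigma=0$ now gives
$$\operatorname{rate}(\mathrm{OPT})\ge\lambda\Big(\sum_{p\in G}(1-e^{-x_p})+h(1-e^{-3/2})\Big)\ge\tfrac25(1-e^{-3/2})(Q+ht').$$
The last step uses $1-e^{-x}\ge\frac25(1-e^{-5/2})x$ on $[0,5/2]$. The competitive ratio is therefore at most $1.001\cdot2.5/(1-e^{-3/2})<3.23$. ∎

## 7. Proof of Theorem 3

The instance has one free page, whose requests force some other page out of the cache. Large classes of identical pages act as permits: a hole of length about $D$ is almost always available at cost about $c+D$. An online policy must choose the length while knowing only the next request to the free page.

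### The instance

Let $c=1+1/e$. Fix $\varepsilon>0$ and an integer $K\ge1$, and put $L=\lceil Kc/\varepsilon\rceil+1$. Let $m$ be a large integer.

- Page 0 has weight 0 and rate 1.
- For each $\ell=1,\dots,L$, class $\ell$ has $m$ pages, each of rate $(\ln m)/(\ell\varepsilon)$ and weight $c+(\ell+1)\varepsilon$.

The cache holds all pages but one. Call the requests to page 0 *demands*. Let their times be $s_1<s_2<\cdots$, and put $X_i=s_{i+1}-s_i$.

### Every online policy has rate at least $1-o(1)$

We may assume the policy is lazy. Just after demand $i$ is served, the hole is some page $p_i\ne0$. Put $D_i=w_{p_i}-c$.

Call $i$ an *opening* if $i=1$ or if $p_{i-1}$ is requested in $(s_{i-1},s_i)$. The hole at each opening causes a miss before the next opening. Hence
$$\operatorname{cost}(T)\ge\sum_{\text{openings } i:\ s_i\le T}(c+D_i)-O(1).\tag{12}$$

Call a gap of a class-$\ell$ page *long* if its length exceeds $(\ell+1)\varepsilon$. Here we count the interval before a page's first request as a gap. The length of the gap containing a fixed time is stochastically at most a sum of two independent exponentials with the page's rate. So a fixed time lies in some long gap with probability at most
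$$\xi_m=\sum_{\ell=1}^L\big(1+(1+1/\ell)\ln m\big)\,m^{-1/\ell},$$
and $\xi_m\to0$ as $m\to\infty$.

Demands are independent of the other pages. In expectation, at least $(1-\xi_m)T$ demands in $[0,T]$ therefore lie in no long gap. Each such demand lies in $[s_i,s_i+D_i]$, where $i$ is the latest opening at or before it.

Let $\mathcal H_i$ be generated by $s_1,\dots,s_i$, all requests to the other pages, and the policy's random bits. The policy knows only one future demand. So $p_i$ and $D_i$ are $\mathcal H_{i+1}$-measurable, and the event that $i$ is an opening with $s_i\le T$ is $\mathcal H_i$-measurable.

Given $\mathcal H_{i+1}$, the expected number of demands in $[s_i,s_i+D_i]$ is 1 if $X_i>D_i$, and $2+D_i-X_i$ otherwise. In both cases it is at most
$$1+D_i+(1-X_i)^+.$$
Moreover $\mathbb E[(1-X_i)^+\mid\mathcal H_i]=1/e$. Summing over openings gives
$$(1-\xi_m)T\le\mathbb E\sum_{\text{openings } i:\ s_i\le T}(c+D_i).$$
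By (12), the policy has rate at least $1-\xi_m$.

### An offline solution

Divide the demands into blocks by cutting after demand $i$ whenever $X_i>c$ or $K$ divides $i$. A block spans a time $R\le Kc$. Assign it the class $\ell=\lceil R/\varepsilon\rceil+1\le L$.

Given the demands, each page of this class independently has no request during the block with probability $m^{-R/(\ell\varepsilon)}\ge m^{-1+1/L}$. So such a page exists except with probability at most $\exp(-m^{1/L})$.

Keep page 0 as the hole between blocks. If a suitable page exists, make it the hole during the block and fetch it back immediately afterwards. This costs at most $c+R+3\varepsilon$. Otherwise, serve each demand of the block by evicting and refetching a class-1 page, at cost $c+2\varepsilon$ per demand. Making this solution lazy does not increase its cost.

Blocks occur at rate at most $\min\{1,\,e^{-c}+1/K\}$. Their total span per unit time is at most $\mathbb E[X\mathbf 1_{X\le c}]$, where $X\sim\mathrm{Exp}(1)$. Since
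$$ce^{-c}+\mathbb E[X\mathbf 1_{X\le c}]=\mathbb E\min\{X,c\}=1-e^{-c},$$
we obtain
$$\operatorname{rate}(\mathrm{OPT})\le1-e^{-c}+\frac cK+3\varepsilon+(c+2\varepsilon)\exp(-m^{1/L}).$$

Choose $\varepsilon$ small and $K$ large, and then $m$ large. The quotient of the online lower bound and the offline upper bound approaches $1/(1-e^{-c})$. This proves Theorem 3. ∎
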